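\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[top=3cm,left=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\lceil\frac{n}{2}\rceil}

\begin{document}

\title{How small are the small Laplacian eigenvalues of a tree?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n$ and every $k\le\half$ we determine the maximum of the $k$-th smallest Laplacian eigenvalue over the trees of order $n$. For $k\ge2$ it is less than $2-\frac{n-2k+3}{n}$. This sharpens the theorem that at least $\half$ Laplacian eigenvalues of a tree lie below $2-\frac2n$, and extends it to every threshold below $2$.
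\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $T$ be a tree with $n$ vertices, adjacency matrix $A$ and degree matrix $D$. We write $0=\mu_1(T)\le\dots\le\mu_n(T)$ for the eigenvalues of its \emph{Laplacian matrix} $L=D-A$, and $m_TI$ for the number of them in an interval $I$. Their mean is the average degree $2-\frac2n$, and an eigenvalue below the mean is called \emph{small}. Trevisan, Carvalho, Del Vecchio and Vinagre \cite{TCDV} conjectured that
\begin{equation}\label{eq:JOT}
m_T\left[0,2-\tfrac2n\right)\ge\left\lceil\tfrac n2\right\rceil ,
\end{equation}
and this was proved by Jacobs, Oliveira and Trevisan \cite{JOT} and, independently, by Sin \cite{Sin}.

Inequality \eqref{eq:JOT} concerns one threshold and one eigenvalue, the median. Behind it stands a more general question: \emph{Given $x<2$, how many Laplacian eigenvalues of a tree of order $n$ must be less than $x$?} Equivalently, we ask for
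$$
M(n,k)=\max\{\mu_k(T): T\text{ is a tree of order }n\}
$$
whenever this number is less than $2$. The path shows that $M(n,k)\ge2$ for $k>\half$, so the relevant range is $2\le k\le\half$. Our aim is to answer the question in this entire range.

For an integer $r\ge0$, let $\theta_r$ be the unique root in $[1,2)$ of
\begin{equation}\label{eq:cubic}
x^3-(r+4)x^2+(2r+4)x-1 .
\end{equation}
The numbers $\theta_0=1$, $\theta_1\approx1.555$, $\theta_2\approx1.746,\dots$ increase to $2$. The \emph{sun} $S_r$ consists of a center with $r$ pendant paths of length two, called \emph{rays}. The trees $B_r(t,\ell)$ are explicit chains of suns, described in Definition~\ref{def:prot}.

\begin{theorem}\label{thr:main}
Let $2\le k\le\half$, and put $t=n-2k+3\ge2$ and $r=\lfloor\frac{k-1}{t}\rfloor$.
\begin{enumerate}
\item[(a)] If $t=2$, then
$$M(n,k)=\tau_n:=\tfrac14\left(n+5-\sqrt{(n-3)^2+16}\right),$$
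and the sun $S_{k-1}$ is the only tree attaining this value.
\item[(b)] If $t\ge3$ and $t$ does not divide $k-1$, then $M(n,k)=\theta_r$.
\item[(c)] If $t\ge3$ and $t$ divides $k-1$, then $\theta_{r-1}<M(n,k)\le\theta_r$ and
$$M(n,k)=\max\bigl\{\mu_k(B_r(t,\ell)):\ 0\le\ell\le\min(6,t-1)\bigr\}.$$
\end{enumerate}
\end{theorem}

We call (c) the \emph{critical case}. There the answer is the best of at most seven explicit trees, and we do not give a closed rule for the best $\ell$. A simple estimate covers all three cases.

\begin{corollary}\label{cor:simple}
For $2\le k\le\half$ and $t=n-2k+3$ we have $\frac nt-\frac72<\frac{1}{2-M(n,k)}<\frac nt$. In particular, every tree $T$ of order $n$ satisfies
$$
\mu_k(T)<2-\frac{n-2k+3}{n}.
$$
\end{corollary}

For odd $n$ and $k=\half$ this is \eqref{eq:JOT}. For even $n$ it shows that $2-\frac2n$ can be replaced by $2-\frac3n$, and that the constant $3$ is best possible. If instead the threshold is fixed, the guaranteed proportion of eigenvalues below it is a step function with values $\frac13,\frac25,\frac37,\dots$

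\begin{corollary}\label{cor:step}
Let $r\ge1$, $\theta_{r-1}<x\le\theta_r$ and $n\ge8r+4$. Then, over the trees $T$ of order $n$,
$$
\frac{r(n+1)}{2r+1}\le\min_T m_T[0,x)\le\frac{r(n+1)}{2r+1}+1 .
$$
\end{corollary}

Let us recall what else is known. The weaker bound $m_T[0,2)\ge\half$ appears in \cite{Guo,BRT}, and its equality case was described in \cite{ZZD} in terms of matchings. Guo \cite{Guo} proved more generally that the $j$-th largest Laplacian eigenvalue of a tree is at most $\lceil n/j\rceil$. That bound is aimed at the upper half of the spectrum, which we do not treat, and in our range it gives only $\mu_k\le2$. Lower bounds for $m_T[0,1)$ in terms of the diameter are studied in \cite{GXL,GHT}. Recently \eqref{eq:JOT} was extended to the matrices $A_\alpha$ with $\alpha\le\frac12$ in \cite{BO}, and the range $\alpha>\frac12$ was examined in \cite{BOT}. These two papers again compare the median with the mean.

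From \cite{JOT} we borrow the use of the algorithm \texttt{Diagonalize} and the idea of comparing a tree with prototypes built from suns. Lemma~\ref{lem:basic}(d) below is, for an arbitrary threshold, the inequality behind their Star-up transform. The main new ingredient is an integer weight on branches, which replaces the step-by-step transformation of the tree. We do not use \eqref{eq:JOT}, and no computer verification is needed.

Here is an outline of the paper. Section~\ref{sec:not} introduces the prototype trees and some parameters, and Section~\ref{sec:stra} describes the algorithm and our strategy. The basic inequality for weights is proved in Section~\ref{sec:weights}, and the prototypes are analyzed in Section~\ref{sec:prot}. In Section~\ref{sec:tight} we study the trees with the fewest eigenvalues below a threshold and obtain parts (a) and (b) of Theorem~\ref{thr:main}. Part (c) and the corollaries are proved in Section~\ref{sec:crit}. Section~\ref{sec:exa} works out the order $n=19$.

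\section{Notation}\label{sec:not}

For an edge $uv$ of a tree $T$, the \emph{branch} $(u,v)$ is the component of $T-uv$ containing $u$. We call it a branch \emph{at} $v$. To \emph{hang} a sun at $v$ is to add a new copy of the sun and join its center to $v$ by an edge. The sun $S_0$ is a single vertex.

A \emph{marked tree} is a pair $(H,f)$, where $H$ is a tree and $f(i)\ge0$ is an integer, the number of \emph{marks} on the vertex $i$. Its \emph{size} is the number of vertices plus the total number of marks.

\begin{definition}\label{def:prot}
Let $r\ge1$. Besides the suns, our \emph{prototype trees} are the following.
\begin{enumerate}
\item[(a)] $F_r(t,j)$ is obtained by hanging $t$ copies of $S_r$ at the center of $S_j$. It has order $t(2r+1)+2j+1$.
\item[(b)] $T_r(H,f)$ is obtained from a marked tree $(H,f)$ by subdividing every edge once and hanging, at each original vertex $i$, one copy of $S_{r-1}$ and $f(i)$ copies of $S_r$. If $(H,f)$ has size $t$, this tree has order $t(2r+1)-1$.
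\item[(c)] For $0\le\ell<t$, the \emph{broom} of size $t$ with $\ell$ marks is the path on $t-\ell$ vertices with $\lfloor\ell/2\rfloor$ marks on one end and $\lceil\ell/2\rceil$ on the other. If there is only one vertex, it receives all the marks. We write $B_r(t,\ell)$ for the corresponding tree $T_r(H,f)$; see Figure~\ref{fig:broom}.
\end{enumerate}
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.7pt},s/.style={draw,rectangle,inner sep=3pt,font=\small}]
\foreach \i in {0,...,4} {\node[v] (p\i) at (1.2*\i,0) {};}
\draw (p0)--(p1)--(p2)--(p3)--(p4);
\foreach \i in {0,2,4} {\node[s] (q\i) at (1.2*\i,-1.1) {$S_{r-1}$}; \draw (p\i)--(q\i);}
\node[s] (a) at (-1.4,0) {$S_r$};
\node[s] (b) at (6.2,0.5) {$S_r$};
\node[s] (c) at (6.2,-0.5) {$S_r$};
\draw (a)--(p0) (b)--(p4) (c)--(p4);
\end{tikzpicture}
\caption{The tree $B_r(6,3)$. Each box is a sun, joined by its center.}\label{fig:broom}
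\end{figure}

For a threshold $x\in[1,2)$ we put
$$
y=x-1,\qquad \eps=2-x,\qquad \gamma=\frac{1-y^2}{1+y-y^2}=\frac{\eps x}{1+\eps y},\qquad h(\xi)=\eps+\frac{\xi}{1-\eps\xi}.
$$

\begin{lemma}\label{lem:basic}
The following hold for $1<x<2$.
\begin{enumerate}
\item[(a)] $\gamma$ is a decreasing function of $x$. Moreover $\eps<\gamma<2\eps$, $\gamma<1-y^2$ and $\frac1{1-\gamma}=\eps+\frac1y$.
\item[(b)] $\frac y\gamma=\frac12\left(\frac1\eps+\frac1x\right)-\eps$ increases strictly from $0$ to $\infty$, and equals $r$ at $x=\theta_r$.
\item[(c)] $\frac x\gamma=\frac1\eps+y$ increases strictly from $1$ to $\infty$, and equals $\frac{n-1}2$ at $x=\tau_n$.
\item[(d)] For $\xi\le1$,
$$\xi+\gamma-h(\xi)=\frac{\eps(\xi+y)(1-\gamma-\xi)}{1-\eps\xi}.$$
In particular, $h(\xi)\le\xi+\gamma$ when $-y\le\xi\le1-\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a)--(c) follow from the definition and from $\frac1\gamma=1+\frac{y}{1-y^2}$. After clearing denominators, $r\gamma=y$ says that $x$ is a root of \eqref{eq:cubic}. Likewise $\frac{n-1}2\gamma=x$ becomes $x^2-\frac{n+5}2x+n=0$, whose smaller root is $\tau_n$. For (d), multiply by $1-\eps\xi$ and use $\gamma-\eps=\eps y(1-\gamma)$.
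\end{proof}

We say that $x$ is \emph{admissible} if $1<x<2$ and $x$ is transcendental. The \emph{level} of an admissible $x$ is the integer $r\ge1$ with $\theta_{r-1}<x<\theta_r$, that is, with
$$(r-1)\gamma<y<r\gamma .$$
For such an $x$ we define
$$
c=y-(r-1)\gamma,\qquad s_i=(r+i)\gamma-y,\qquad \lambda=\eps\Bigl(\frac1c-y\Bigr),\qquad \beta=\eps\Bigl(\frac1{s_0}-1\Bigr).
$$
The numbers $c$ and $s_0$ are positive and $c+s_0=\gamma<1$, so $\beta>0$. Also
\begin{equation}\label{eq:s}
s_i<y\quad(0\le i\le r-2),\qquad s_{r-1}<y+\gamma<1+\eps .
\end{equation}

\section{Strategy and algorithmic tools}\label{sec:stra}

Let $Q$ be a symmetric matrix indexed by the vertices of a rooted tree, whose off-diagonal entries are $-1$ on the edges and $0$ elsewhere. Going from the leaves to the root, the algorithm \texttt{Diagonalize} of Jacobs and Trevisan \cite{JT} (see \cite{FHRT} for the Laplacian version) gives each vertex $v$ a \emph{value}, namely $Q_{vv}$ minus the sum of the reciprocals of the values of its children. This is symmetric Gaussian elimination, so Sylvester's law of inertia gives the following.

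\begin{lemma}\label{lem:diag}
If no value is zero, then the number of negative eigenvalues of $Q$ equals the number of negative values. The matrix $Q$ is positive definite if and only if all values are positive.
\end{lemma}

From now on, unless stated otherwise, $x$ is admissible of level $r$. We apply the algorithm to $L-xI$. Each value is a quotient of principal minors of this matrix, and so it is nonzero because $x$ is transcendental.

We shall use all roots at once. Let $a(u,v)$ be the value of $u$ when $v$ is its parent, let $a(v)$ be the value of $v$ when it is the root, and put $g(u,v)=1-1/a(u,v)$. Then
\begin{equation}\label{eq:rec}
a(u,v)=-y+\sum_{z\sim u,\ z\ne v}g(z,u),\qquad a(v)=-x+\sum_{u\sim v}g(u,v),
\end{equation}
and for every edge $uv$,
\begin{equation}\label{eq:reroot}
a(v)=a(v,u)-\frac1{a(u,v)}=\frac{a(u,v)\,a(v,u)-1}{a(u,v)} .
\end{equation}
For instance, the two values on a ray are $-y<0$ and $\eps+\frac1y>0$, and a ray has $g=\gamma$. Hence the center of a hanging $S_{r-1}$ has value $-c<0$, while the center of a hanging $S_r$ has value $s_0>0$.

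Give weight $r+1$ to each negative value and weight $-r$ to each positive value. The \emph{weight} $w(u,v)$ of a branch is the total weight of its values when $v$ is the root. These numbers are chosen so that a hanging $S_r$ has weight $0$. Put
$$N=m_T[0,x),\qquad E=n-2N .$$
By Lemma~\ref{lem:diag}, the total weight of $T$ does not depend on the root, and equals
$$w(T)=N-rE .$$
We call $T$ \emph{tight} if $w(T)\le r$. Our strategy is to show that $w(T)\ge r$ whenever $E\ge2$, and that a tree attaining equality can be replaced by one of the trees $B_r(t,\ell)$.

\section{Weights of branches}\label{sec:weights}

The function $\phi(\Gamma)=1-\frac{1}{\Gamma-y}$ is increasing on each side of $y$, and $\phi(\phi(\Gamma))=y+h(\Gamma-y)$. For integers $w\ge0$ define
$$
U(w)=\begin{cases}
w\gamma & \text{if } w\le r,\\
\phi\bigl((w-r-1)\gamma\bigr) & \text{if } r+1\le w\le2r,\\
+\infty & \text{if } w>2r.
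\end{cases}
$$
Since $(r-1)\gamma<y$, we have $U(w)>1$ for $w>r$.

\begin{lemma}\label{lem:super}
$U(i)+U(j)\le U(i+j)$ for all $i,j\ge0$.
\end{lemma}

\begin{proof}
We may assume that $i+j\le2r$ and $j\le r$. It is then enough to show that $U(w+1)\ge U(w)+\gamma$ for $w<2r$. This is clear for $w<r$, and for $w>r$ it holds because $\phi'>1$ on $[0,y)$. For $w=r$ we use $\gamma<1$ and $\gamma<\frac1y-y$ to get
$$U(r)+\gamma<y+2\gamma<1+\tfrac1y=U(r+1).\qedhere$$
\end{proof}

\begin{proposition}\label{prop:weight}
Every branch $(u,v)$ has weight $w\ge0$ and satisfies $g(u,v)\le U(w)$. If $2\le w\le r$, then $g(u,v)\le w\gamma-\frac12\eps\gamma(1-\gamma)$.
\end{proposition}

\begin{proof}
We use induction on the order of the branch. Let $W$ and $\Gamma$ be the sums of $w(z,u)$ and of $g(z,u)$ over the neighbors $z\ne v$ of $u$. By induction and Lemma~\ref{lem:super}, $W\ge0$ and $\Gamma\le U(W)$; this is also true for empty sums. By \eqref{eq:rec}, $a(u,v)=\Gamma-y$ and $g(u,v)=\phi(\Gamma)$.

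Suppose that $\Gamma<y$, so that $w=W+r+1$. If $W\le r-1$, then $\Gamma\le W\gamma<y$ and $\phi(\Gamma)\le\phi(W\gamma)=U(w)$. Otherwise $U(w)=+\infty$.

Suppose that $\Gamma>y$. Then $U(W)>y$ forces $W\ge r$, and so $w=W-r\ge0$. If $w=0$, then $0<a(u,v)\le s_0<1$ and $g(u,v)<0$. If $w>r$, then $g(u,v)<1<U(w)$. Finally let $1\le w\le r$ and $\xi=(w-1)\gamma-y\in[-y,0)$. Since $y<\Gamma\le\phi((w-1)\gamma)$, Lemma~\ref{lem:basic}(d) gives
$$
g(u,v)\le y+h(\xi)=w\gamma-\frac{\eps(w-1)\gamma(1-\gamma-\xi)}{1-\eps\xi}\le w\gamma-\frac{w-1}{2}\,\eps\gamma(1-\gamma).\qedhere
$$
\end{proof}

This already forces a rigid structure on tight trees.

\begin{lemma}\label{lem:tight}
Let $T$ be tight.
\begin{enumerate}
\item[(a)] $a(v)>0$ for every vertex $v$.
\item[(b)] Every edge $uv$ is either \emph{positive}, meaning that $a(u,v)$ and $a(v,u)$ are positive with product greater than $1$, or \emph{negative}, meaning that they are negative with product less than $1$.
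\item[(c)] The negative edges form a matching with $N$ edges. We call these edges \emph{pairs}, and the $E$ unmatched vertices \emph{singles}.
\item[(d)] If $uv$ is positive, then $w(u,v)$ is the number of pairs in $(u,v)$ minus $r$ times the number of singles in $(u,v)$. Moreover
$$w(u,v)+w(v,u)=w(T),\qquad 0\le w(u,v)\le r,\qquad g(u,v)\le w(u,v)\gamma .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Branches have nonnegative weight, so $a(v)<0$ would imply $w(T)\ge r+1$. This proves (a), and (b) follows by applying \eqref{eq:reroot} at both ends of the edge.

By (a), the weights of the branches at any vertex add up to $w(T)+r\le2r$. If $uv$ is negative, then $w(u,v)\ge r+1$. Hence no vertex lies on two negative edges. For any root, the negative values occur exactly at the lower ends of the negative edges, which proves (c). It also shows that each pair contributes $1$ to the weight and each single contributes $-r$. Now (d) follows from $w(T)\le r$ and Proposition~\ref{prop:weight}.
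\end{proof}

\section{Equality for prototype trees}\label{sec:prot}

In this section we obtain the lower bounds in Theorem~\ref{thr:main}. With a marked tree we associate the matrix
$$
K(H,f)=\lambda I-y\,D(H)-\beta\operatorname{diag}(f)-A(H),
$$
and we call $(H,f)$ \emph{feasible} (at $x$) if this matrix is positive definite.

\begin{theorem}\label{thr:prot}
Let $r,t\ge1$.
\begin{enumerate}
\item[(a)] $\mu_{j+1}(S_j)=\tau_{2j+1}$ for $j\ge1$.
\item[(b)] $\mu_{tr+j+2}(F_r(t,j))\ge\theta_r$ for $j\ge0$.
\item[(c)] Let $x$ be admissible of level $r$. A marked tree $(H,f)$ of size $t$ is feasible if and only if $\mu_{tr+1}(T_r(H,f))>x$.
\item[(d)] If $\lambda>2x$, then the broom of size $t$ without marks is feasible. In particular, $\mu_{tr+1}(B_r(t,0))>\theta_{r-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The spectrum of a sun is known \cite{ADF}, but the argument is short. The case $j=1$ is immediate. For $j\ge2$ and admissible $x$, the rays give $j$ negative values, and the center has value $j\gamma-x$. By Lemma~\ref{lem:basic}(c), this is positive exactly when $x<\tau_{2j+1}$.

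(b) Let $x$ have level $r$, and root the tree at the center of $S_j$. Each hanging $S_r$ has $r$ negative values, each of the other $j$ rays has one, and the root contributes at most one. Thus $\mu_{tr+j+2}>x$, and we let $x$ tend to $\theta_r$.

(c) In $L-xI$, eliminate the hanging suns and the subdividing vertices. This produces $tr$ negative values, because each hanging $S_r$ and each hanging $S_{r-1}$ has exactly $r$, while the subdividing vertices have value $\eps>0$. The remaining Schur complement is indexed by the vertices of $H$. Its entries on the edges of $H$ are $-1/\eps$, and its diagonal entry at a vertex $i$ of degree $d$ in $H$ is
$$
d+f(i)+1-x+\frac1c-\frac{f(i)}{s_0}-\frac d\eps=\frac{\lambda-yd-\beta f(i)}{\eps}.
$$
So the Schur complement is $K(H,f)/\eps$, and the claim follows.

(d) If $\lambda>2x=2y+2$, then the matrix $K$ of an unmarked path is strictly diagonally dominant with positive diagonal. As $x$ decreases to $\theta_{r-1}$ we have $c\to0$ and $\lambda\to\infty$, so the last claim follows from (c).
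\end{proof}

\section{Reduction: Tight trees}\label{sec:tight}

A positive edge of a tight tree is a \emph{core edge} if there are singles on both of its sides. When $E\ge2$, every single lies on a core edge. We first show that the bound on $g$ in Lemma~\ref{lem:tight}(d) improves considerably when the branch contains a single.

\begin{lemma}\label{lem:single}
Let $uv$ be a positive edge of a tight tree. Suppose that the branch $(u,v)$ contains a single and has weight $d\le r-1$. Then $a(u,v)<1+\eps$. If $s_d\le1$, then $a(u,v)\le s_d$.
\end{lemma}

\begin{proof}
We use induction on the order of the branch. If $u$ is a single, the branches at $u$ other than $(v,u)$ have total weight $d+r$. Then $a(u,v)\le s_d<1+\eps$ by \eqref{eq:rec}, Lemma~\ref{lem:tight}(d) and \eqref{eq:s}.

Otherwise $u$ lies in a pair $uu'$. Consider the branches at $u$ and at $u'$ that contain neither $v$ nor a vertex of this pair. Let $i$ and $i'$ be their total weights at $u$ and at $u'$, and let $\Gamma$ and $\Gamma'$ be the corresponding sums of $g$. Then $i+i'=d-1$, $\Gamma\le i\gamma$, $\Gamma'\le i'\gamma<y$, and
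\begin{equation}\label{eq:pair}
a(u,v)=\eps+\Gamma+\frac1{y-\Gamma'} .
\end{equation}
One of these branches contains a single. Its weight $j$ is at most $r-2$, so by \eqref{eq:s} and induction it has $g\le1-1/s_j$. For $j\le j'\le r-2$ we have $\frac1{s_j}-\frac1{s_{j'}}\ge(j'-j)\gamma$, since $s_js_{j'}<1$. It follows that $\Gamma\le1-1/s_i$ or $\Gamma'\le1-1/s_{i'}$. Put $s=s_{d-1}$. Then $s<y$, and the condition $s_d\le1$ means that $s\le1-\gamma$.

\smallskip
\noindent{\bf Case 1: $\Gamma\le1-1/s_i$.} Since $s_i=s-i'\gamma$ and $s<y$, equation \eqref{eq:pair} gives
$$
a(u,v)\le1+\eps-\frac1{s-i'\gamma}+\frac1{y-i'\gamma}\le1+\eps-\frac1s+\frac1y<1+\eps .
$$
If $s\le1-\gamma$, then Lemma~\ref{lem:basic}(a) yields
$$
a(u,v)\le1-\Bigl(\frac1s-\frac1{1-\gamma}\Bigr)\le1-(1-\gamma-s)=s_d .
$$

\noindent{\bf Case 2: $\Gamma'\le1-1/s_{i'}$.} Now \eqref{eq:pair} gives $a(u,v)\le i\gamma+h(s_{i'})\le h(s)$, because $s=s_{i'}+i\gamma$ and $h'\ge1$ on $[0,1]$. From $s(1+\eps)<y(1+\eps)<1$ we get $h(s)<1+\eps$. If $s\le1-\gamma$, then $h(s)\le s+\gamma=s_d$ by Lemma~\ref{lem:basic}(d).
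\end{proof}

\begin{theorem}\label{thr:core}
If $E\ge2$, then $w(T)\ge r$, that is, $N\ge r(E+1)$. If equality holds, then the two sides of every core edge have weights $0$ and $r$, except possibly when $r=2$ and $3\gamma>x$.
\end{theorem}

\begin{proof}
We may assume that $T$ is tight. Let $uv$ be any core edge, and let $d,d'\ge0$ be the weights of its sides, so that $d+d'=w(T)\le r$. If one of them is $r$, then the other is $0$ and $w(T)=r$.

Suppose that $d,d'\le r-1$. If one of them were at most $r-2$, then Lemma~\ref{lem:single} and \eqref{eq:s} would give $a(u,v)a(v,u)<y(1+\eps)<1$, which is impossible for a positive edge. Hence $d=d'=r-1$. By the same lemma, $a(u,v)a(v,u)>1$ forces $s_{r-1}>1$. As $s_0<1$ we have $r\ge2$, and then $2r-2\le r$ gives $r=2$. Thus $w(T)=2=r$, and $s_1>1$ says that $3\gamma>x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:main}(a)]
Here $n=2k-1$. There is only one tree of order $3$, so let $k\ge3$, in which case $1<\tau_n<2$. By Theorem~\ref{thr:prot}(a), it suffices to show that $\mu_k(T)\ge\tau_n$ implies $T=S_{k-1}$.

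At $x=\tau_n$ we have $(k-1)\gamma=x=2y+\eps<2y+\gamma$. Let $x<\tau_n$ be admissible and close to $\tau_n$, and denote its level by $r'$. Then $(k-2)\gamma<2y<2r'\gamma$. Therefore $N\le k-1\le2r'$ and $E\ge1$, so $T$ is tight. If $E\ge2$, then Theorem~\ref{thr:core} would give $N\ge3r'$. Hence $E=1$ and $N=k-1$.

The branches at the unique single $z$ have weights between $1$ and $r'$, with sum $k-1$. If one of these weights is at least $2$, then Proposition~\ref{prop:weight} gives
$$0<a(z)\le(k-1)\gamma-x-\tfrac12\eps\gamma(1-\gamma).$$
The right side is negative for $x$ close enough to $\tau_n$. So every branch at $z$ consists of one pair, and $T=S_{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:main}(b)]
Assume at first only that $t\ge3$. Let $x<\mu_k(T)$ be admissible, of level $r'$. Then $N\le k-1$ and $E+1\ge t\ge3$, so Theorem~\ref{thr:core} gives
\begin{equation}\label{eq:chain}
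k-1\ge N\ge r'(E+1)\ge r't .
\end{equation}
Thus $r'\le r=\lfloor\frac{k-1}t\rfloor$ and $x<\theta_r$. Since admissible numbers are dense in $(1,2)$,
\begin{equation}\label{eq:upper}
M(n,k)\le\theta_r\qquad\text{whenever }t\ge3 .
\end{equation}
Now suppose that $t\nmid k-1$. If $r=0$, the star has $\mu_k=1=\theta_0$. If $r\ge1$, write $k=tr+j+2$ with $j\ge0$. Then $F_r(t,j)$ has order $2k+t-3=n$, and it attains the bound by Theorem~\ref{thr:prot}(b).
\end{proof}

\section{Reduction: The critical case}\label{sec:crit}

When $\lambda>2x$, Theorem~\ref{thr:prot}(d) already provides a feasible broom. When $\lambda\le2x$, we pass from a tight tree to a feasible marked tree, and then to a feasible broom. We begin with three numerical facts.

\begin{lemma}\label{lem:num}
Suppose that $\lambda\le2x$. Then
\begin{enumerate}
\item[(a)] $7\beta>2x$;
\item[(b)] $s_0(y+2s_0)<1$;
\item[(c)] if $r=2$, then $3\gamma\le x$.
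\end{enumerate}
\end{lemma}

\begin{proof}
The hypothesis gives $\eps/c\le2x+\eps y<4$, so $c>\eps/4$.

(a) We have
$$
s_0<\gamma-\frac\eps4=\frac{\eps(7-5\eps+\eps^2)}{4(1+\eps-\eps^2)}<\frac{7\eps}{4+5\eps},
$$
where the last inequality reduces to $13\eps-7\eps^2-5\eps^3>0$. Hence $7\beta>4-2\eps=2x$.

(b) If $r=1$, then $y=c>\eps/4$, so $y>\frac15$ and $\gamma<\frac{24}{29}<\frac56$. Therefore
$$s_0(y+2s_0)=(\gamma-y)(2\gamma-y)<\tfrac{19}{30}\cdot\tfrac{22}{15}<1.$$
If $r\ge2$, then $\gamma<y$. Since $\gamma\le\frac{33}{61}<\frac47$ for $y\ge\frac47$, we get $\gamma<\frac47$ in any case. Using $\gamma<2\eps$ we find $s_0<\gamma-\frac\eps4<\frac78\gamma<\frac12$, which suffices.

(c) Suppose that $r=2$ and $3\gamma>x$. Then $\frac{1-y}4<c=y-\gamma<\frac{2y-1}3$, so $y>\frac7{11}>\frac35$. But then $3\gamma<\frac{48}{31}<\frac85<x$, a contradiction.
\end{proof}

\begin{theorem}\label{thr:marked}
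Suppose that $\lambda\le2x$, and let $T$ be a tight tree with $E\ge2$. Then there is a feasible marked tree of size $E+1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thr:core} and Lemma~\ref{lem:num}(c), $w(T)=r$ and the sides of every core edge have weights $0$ and $r$.

\smallskip
\noindent{\bf Step 1: the marked tree.} The branches at a single $z$ have total weight $2r$. Suppose that one of them has weight $0$. It contains a single, so it has $g\le1-1/s_0$ by Lemma~\ref{lem:single}. Then Lemma~\ref{lem:num}(b) gives
$$
a(z)\le-x+2r\gamma+1-\frac1{s_0}=y+2s_0-\frac1{s_0}<0,
$$
contrary to Lemma~\ref{lem:tight}(a). So no branch at a single has weight $0$. On the other hand, the branches attached to a pair have total weight $r-1$, so none of them has weight $r$. Consequently every core edge joins a single to a vertex of a pair, and the side of the single has weight $0$.

A branch at a single whose edge is not a core edge contains no single, and so has positive weight. Therefore a single either lies on exactly one core edge, or lies on two core edges and has degree $2$.

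Call a pair a \emph{hub} if it meets a core edge. After all pairs are contracted, the core edges form the smallest subtree containing the singles. Hence we obtain a tree $H$ on the hubs by letting each single with two core edges be an edge between its two hubs. Let $f(i)$ be the number of singles whose only core edge goes to the hub $i$. Each single is now an edge or a mark, so $(H,f)$ has size $E+1$.

\smallskip
\noindent{\bf Step 2: an estimate at a hub.} For a core edge $zv$, where $z$ is the single, define its \emph{load} as $-\eps g(z,v)=\eps/a(z,v)-\eps$. By Lemma~\ref{lem:single}, every load is at least $\beta>0$. Let $uu'$ be a hub, and let $X$ be the total load of the core edges meeting it. The other branches attached to the hub have total weight $r-1$. So \eqref{eq:rec} and Lemma~\ref{lem:tight}(d) give
$$
a(u,u')\le-c,\qquad a(u',u)\le-c,\qquad a(u,u')+a(u',u)\le-y-c-\frac X\eps .
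$$
Put $P=-a(u',u)$. Since $a(u,u')a(u',u)<1$, we have $c\le P<1/c$, and therefore $P+\frac1P\le c+\frac1c$. By \eqref{eq:reroot},
\begin{equation}\label{eq:hub}
\eps\,a(u)=\eps\Bigl(a(u,u')+a(u',u)+P+\frac1P\Bigr)\le\lambda-X .
\end{equation}
By symmetry this holds for both vertices of the hub.

\smallskip
\noindent{\bf Step 3: feasibility.} Let $ij$ be an edge of $H$, given by a single $z$ with neighbors $u\in i$ and $v\in j$. Put $q(i,j)=\eps\,a(u,z)-1$. Then $a(z,v)=\eps-1/a(u,z)=q(i,j)/a(u,z)$. Both edges at $z$ are positive, so $q(i,j)>0$. Also $\eps/a(z,v)=1+1/q(i,j)$, so the load of $zv$ is $y+1/q(i,j)$. Writing $K=K(H,f)$, we deduce from \eqref{eq:hub} that
\begin{equation}\label{eq:root}
0<\eps\,a(u)\le K_{ii}-\sum_{j'\sim i}\frac1{q(j',i)}
\end{equation}
for every vertex $u$ of a hub $i$. For the edge $ij$ above, \eqref{eq:reroot} gives
$$q(i,j)=\eps\,a(u)+\frac{\eps}{a(z,u)}-1=\eps\,a(u)+\frac1{q(j,i)},$$
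and hence
$$
0<q(i,j)\le K_{ii}-\sum_{j'\sim i,\ j'\ne j}\frac1{q(j',i)} .
$$
Now apply \texttt{Diagonalize} to $K$. By induction from the leaves, a vertex $i$ with parent $j$ has value at least $q(i,j)>0$. The root has a positive value by \eqref{eq:root}. Thus $K$ is positive definite.
\end{proof}

\begin{theorem}\label{thr:broom}
Suppose that $\lambda\le2x$ and that some marked tree of size $t$ is feasible. Then some broom of size $t$ with at most $6$ marks is feasible.
\end{theorem}

\begin{proof}
Put $\kappa=\lambda-2y\le2$, and note that
\begin{equation}\label{eq:decr}
\kappa-\frac1p\le p\qquad\text{for all }p>0 .
\end{equation}
When \texttt{Diagonalize} is applied to $K(H,f)$, let $p(u,v)$ be the value of a vertex $u$ with parent $v$. Thus
$$
p(u,v)=\lambda-y-\beta f(u)-\sum_{z\sim u,\ z\ne v}\Bigl(y+\frac1{p(z,u)}\Bigr).
$$
Call a vertex \emph{plain} if it has degree $2$ and no marks, and \emph{crowded} if it has degree at least $2$ and is not plain. Among the feasible marked trees of size $t$, consider those with the most plain vertices. We claim that they have no crowded vertex.

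Suppose otherwise. Choose such a tree, a crowded vertex $v$, and distinct neighbors $u,u'$ of $v$ with $p:=p(u,v)\ge p':=p(u',v)$, in such a way that the branch $(u,v)$ has as few vertices as possible. With $v$ as the root, the value of $v$ is $\kappa-\frac1p-\frac1{p'}-Z>0$, where
$$
Z=\beta f(v)+\sum_{z\sim v,\ z\ne u,u'}\Bigl(y+\frac1{p(z,v)}\Bigr)>0 .
$$
Hence $Z<2-\frac2p$, and $p(p-Z)>p^2-2p+2\ge1$. Move to $u$ all the marks of $v$ and all the branches at $v$ other than $(u,v)$ and $(u',v)$. The value of $u$ becomes $p-Z>0$, and the value of $v$ increases by
$$Z+\frac1p-\frac1{p-Z}=Z\Bigl(1-\frac1{p(p-Z)}\Bigr)>0.$$
No other value changes. So the new marked tree is feasible, and $v$ has become plain.

By maximality, $u$ was plain before the move. It is now crowded, and the number of plain vertices is unchanged. Let $u''\ne v$ be the other original neighbor of $u$. In the new tree, \eqref{eq:decr} gives
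$$
p(v,u)=\kappa-\frac1{p'}\le p'\le p=\kappa-\frac1{p(u'',u)}\le p(u'',u).
$$
The branch $(u'',u)$ is smaller than the original branch $(u,v)$. This contradicts our choice and proves the claim.

We therefore have a feasible $(H,f)$ in which $H$ is a path and all marks, say $\ell$ of them, lie on its ends. If $H$ has one vertex, then $\beta\ell<\lambda\le2x$. Otherwise let $i$ and $j$ be the ends, and root $H$ at $j$. By \eqref{eq:decr}, the child of $j$ has value at most $K_{ii}$, so $K_{jj}>1/K_{ii}>0$. Hence
$$2<K_{ii}+K_{jj}=2\lambda-2y-\beta\ell,$$
and again $\beta\ell<2\lambda-2x\le2x$. By Lemma~\ref{lem:num}(a), $\ell\le6$. Finally, the matrix of the broom with $\ell$ marks is a convex combination of $K(H,f)$ and its mirror image, so it is positive definite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:main}(c)]
Here $k=tr+1$ with $r\ge1$, and $n=t(2r+1)-1$ is the order of the trees $B_r(t,\ell)$. Let $M'$ be the maximum in the statement. By Theorem~\ref{thr:prot}(d) and \eqref{eq:upper},
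$$\theta_{r-1}<M'\le M(n,k)\le\theta_r.$$
Suppose that a tree $T$ of order $n$ has $\mu_k(T)>M'$, and choose an admissible $x$ with $M'<x<\mu_k(T)$. Its level is $r$, so equality holds throughout \eqref{eq:chain}. Thus $T$ is tight and $E+1=t$. There is then a feasible broom of size $t$ with at most $6$ marks, by Theorem~\ref{thr:prot}(d) if $\lambda>2x$, and by Theorems~\ref{thr:marked} and~\ref{thr:broom} if $\lambda\le2x$. Theorem~\ref{thr:prot}(c) now gives $M'>x$, a contradiction.
\end{proof}

For the corollaries we note that parts (b) and (c) of Theorem~\ref{thr:main} imply
\begin{equation}\label{eq:sandwich}
\theta_{\lceil(k-1)/t\rceil-1}\le M(n,k)\le\theta_{\lfloor(k-1)/t\rfloor}\qquad(t\ge3).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
At $x=\tau_n$, Lemma~\ref{lem:basic}(c) gives $\frac1\eps=\frac{n-3}2+\eps$ with $0<\eps\le1$. This settles the case $t=2$. At $x=\theta_r$, Lemma~\ref{lem:basic}(b) gives $\frac1\eps=2r+2\eps-\frac1{2-\eps}$. This number is greater than $2r-\frac12$. For $r\ge1$ it is less than $2r+\frac12$, because then $\eps<\frac12$. Since $\frac{2(k-1)}t=\frac{n+1}t-1$, both inequalities for $t\ge3$ follow from \eqref{eq:sandwich}, apart from the upper one when $k-1<t$. In that case $M(n,k)=1$, and the inequality holds because $t<n$.
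\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:step}]
Put $\nu=\frac{r(n+1)}{2r+1}$. With $t=n-2k+3$, the number $k-1-rt$ has the same sign as $k-1-\nu$. If $k-1\le\nu+1$, then $t\ge\frac{n+1}{2r+1}-2>2$, so \eqref{eq:sandwich} applies. For $k=\lceil\nu\rceil$ it gives $M(n,k)\le\theta_{r-1}<x$, and so every tree has $m_T[0,x)\ge\nu$. For $k=\lfloor\nu\rfloor+2$ it gives $M(n,k)\ge\theta_r\ge x$, and so some tree has $m_T[0,x)\le\nu+1$.
\end{proof}

\section{A complete example}\label{sec:exa}

Let $n=19$. Inequality \eqref{eq:JOT} bounds each of $\mu_2,\dots,\mu_{10}$ by $2-\frac2{19}\approx1.895$. We find the exact maxima, using $t=22-2k$.

For $2\le k\le7$ we have $k-1<t$, so $M(19,k)=1$. For $k=8$ we have $t=6$ and $r=1$, so $M(19,8)=\theta_1\approx1.555$. This is attained by $F_1(6,0)$, which consists of a vertex with six pendant paths of length three. For $k=10$ we have $t=2$, and $M(19,10)=6-\sqrt{17}\approx1.877$ is attained only by $S_9$.

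The index $k=9$ is critical, with $t=4$ and $r=2$, so four brooms must be compared. For $x$ close to $1.633$ we have $\lambda\approx2.270$ and $\beta\approx0.713$. The four tridiagonal matrices $K$ are then as follows.
\begin{center}
\begin{tabular}{c|l|c}
$\ell$ & approximate diagonal of $K$ & feasible\\ \hline
$0$ & $(1.637,\ 1.004,\ 1.004,\ 1.637)$ & no\\
$1$ & $(1.637,\ 1.004,\ 0.923)$ & no\\
$2$ & $(0.923,\ 0.923)$ & no\\
$3$ & $(0.129)$ & yes
\end{tabular}
\end{center}
By Theorem~\ref{thr:prot}(c), the best of the four trees is $B_2(4,3)$, a vertex with one hanging $S_1$ and three hanging copies of $S_2$. Hence $M(19,9)$ is the solution of $\lambda=3\beta$ in $(\theta_1,\theta_2)$, which is approximately $1.635$.

\end{document}
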